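\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Suppression of maximal $\nu_\mu\leftrightarrow\nu_s$ oscillations by a
self-generated lepton asymmetry: analytic determination of the allowed region}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A lepton asymmetry generated by $\nu_\tau\leftrightarrow\nu_s$ oscillations
can keep a sterile neutrino out of equilibrium even if it is maximally mixed
with $\nu_\mu$. The region where this happens is known from numerical work,
and its boundary has been fitted by
$\rho\equiv\sin^22\theta_{\tau s}\,(\delta m^2_\tau/\delta m^2_\mu)^2\simeq28$.
We derive the boundary from the quantum kinetic equations. At small mixing
they reduce to one ordinary differential equation, for which we prove that
there is a sharp threshold $\rho_c$, that it exceeds $24.8$, and that it lies
between two explicit integrals. The threshold is not a constant. It depends
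on the momentum that is resonant when the asymmetry is generated, and for a
given momentum the two integrals fix the required $\nu_\tau$ mass within
$5\%$. We obtain this momentum from a dispersion relation that includes the
sterile neutrinos already produced. The same relation gives an analytic
threshold for the rapid oscillations of the asymmetry seen in numerical
studies.
\end{abstract}

\section{Introduction}

Maximal mixing of $\nu_\mu$ with a sterile neutrino, with
$\delta m^2_\mu\sim10^{-3}$~eV$^2$, would normally add a full neutrino species
at nucleosynthesis. Foot and Volkas \cite{FV}, building on \cite{FTV}, found a
way out. If $\nu_s$ is also weakly mixed with a heavier $\nu_\tau$, an
instability generates a $\tau$ lepton number, whose potential suppresses the
$\nu_\mu\leftrightarrow\nu_s$ oscillations. These react by producing a muon
lepton number of the opposite sign, and the problem is to decide which channel
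wins.

The question was studied numerically with Pauli--Boltzmann equations
\cite{FV,DLL} and with quantum kinetic equations (QKE) \cite{Foot}. Di Bari,
Lipari and Lusignoli \cite{DLL} found an abrupt boundary, described to a first
approximation by
\begin{equation}
\rho\equiv s^2\left(\frac{\delta m^2_\tau}{\delta m^2_\mu}\right)^2\simeq28,
\qquad s=\sin2\theta_{\tau s}. \label{fit}
\end{equation}
They explained the form of (\ref{fit}) by assuming that both resonances sit at
the peak of the spectrum, $p/T\simeq2.2$. That argument only gives a
coefficient of at least 8. The other analytic estimates \cite{FV,SF} use the
late, slow growth of the asymmetry, and miss the boundary by up to orders of
magnitude \cite{FVc}.

This scheme no longer describes the data: atmospheric $\nu_\mu$ oscillate into
$\nu_\tau$ \cite{SK}, and active masses of several eV are excluded
\cite{KATRIN}. It remains the simplest case of two resonances competing for
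one lepton number, and to our knowledge it has never been solved analytically.
The closest result is due to Dolgov \cite{Dolgov}, who obtained the growth
rate for a single channel with empty sterile states.

In this work we solve the problem with two channels at small $s^2$. The fitted
number in (\ref{fit}) is replaced by a function, for which we give necessary
and sufficient bounds. The reduction of the QKE is an expansion in small
parameters that we identify, and the statements about the reduced equation are
proved. The numbers we calculate are hand evaluations of the formulae given.

Section 2 fixes the variables and section 3 derives the rates of the two
channels. Section 4 determines when the asymmetry is generated. Section 5
contains the main result and its range of validity, and section 6 compares it
with earlier work.

\section{Mixing in the primordial plasma}

We use the model of \cite{FV,DLL,Foot}: two two-flavor channels share one
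sterile state, $\nu_\mu$--$\nu_\tau$ coherence and thermal muons are
neglected, and the active neutrinos are in thermal equilibrium. We set
$M=-\delta m^2_\tau>0$ and $r=\delta m^2_\mu/M$, so that $\rho=s^2/r^2$. In
numerical coefficients $M$ is in eV$^2$. With $y=p/T$ we define
\begin{equation}
f(y)=\frac1{e^y+1},\qquad h(y)=yf(y),\qquad q(y)=y\,[1-f(y)]-1 .
\end{equation}
Then $h'=-fq$ and $q'=(1-f)(1+h)=1+fq$. The only zero of $q$ is $y_*=1.278$.

The potential of an active neutrino is given by
$2pV=\pm a_LT^4yL^{(\alpha)}-bT^6y^2$ \cite{NR}, where the lower sign refers
to antineutrinos. Up to constants of order $10^{-10}$,
\begin{equation}
L^{(\tau)}=2L_{\nu_\tau}+L_{\nu_\mu},\qquad
L^{(\mu)}=2L_{\nu_\mu}+L_{\nu_\tau}.
\end{equation}
As in \cite{DLL} we take $a_L=8.01\times10^{-12}$~MeV$^{-2}$,
$b=6.10\times10^{-21}$~MeV$^{-4}$, a collision rate $0.92\,G_F^2T^5y$ and an
expansion rate $H=5.44\,T^2/M_P$. The natural scales are
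\begin{equation}
E=\frac{bT^5}{2},\qquad \kappa=\frac{bT^2}{a_L},\qquad
y_0=\Big(\frac{M}{bT^6}\Big)^{1/2},\qquad d=\frac{0.92\,G_F^2}{b}=0.0205 .
\end{equation}
Here $y_0$ is the resonant momentum in a symmetric medium, and
$\dot y_0=3Hy_0$. One has $E/H=8.8\times10^4M^{1/2}/y_0$ and
$\kappa=4.2\times10^{-7}M^{1/3}y_0^{-2/3}$. We measure the asymmetries by
\begin{equation}
x=L^{(\tau)}/\kappa,\qquad u=L^{(\mu)}/\kappa,\qquad
v=(2x-u)/3=L_{\nu_\tau}/\kappa .
\end{equation}
The level splittings, couplings and damping rate are then
\begin{gather}
\Delta_\tau=E(\psi\pm x),\qquad \psi=y_0^2/y-y,\qquad
\Delta_\mu=E(-y\pm u),\nonumber\\
\beta_\tau=Es\,y_0^2/y,\qquad \beta_\mu=Er\,y_0^2/y,\qquad D=E\,d\,y .
\end{gather}
For $x,u>0$ the $\nu_\mu$ resonance is at $y=u$. The $\nu_\tau$ and
$\bar\nu_\tau$ resonances are at $y_+$ and $y_-$, where
\begin{equation}
y_\pm=\tfrac12\Big(\sqrt{x^2+4y_0^2}\pm x\Big).
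\end{equation}

\section{Kinetic equations for the asymmetries}

Let $z_s$ be the sterile distribution divided by $f$, let $n=1-z_s$, and let
$\phi_\alpha$ be the complex transverse component of the polarization vector.
The QKE \cite{MT,DF} read
\begin{gather}
\dot\phi_\alpha=(i\Delta_\alpha-D)\phi_\alpha+\beta_\alpha n,\qquad
\dot z_s=\tfrac12\sum_\alpha\beta_\alpha\,{\rm Re}\,\phi_\alpha,\nonumber\\
\dot L_{\nu_\alpha}=\frac1{8\zeta(3)}\int{\rm d}y\,y^2f\,\beta_\alpha\,
{\rm Re}(\bar\phi_\alpha-\phi_\alpha).
\end{gather}
We have dropped the chemical potentials of the active distributions. They are
corrections of relative order $\kappa$, and matter only as a seed for the
instability. Integrating the first equation, with $n$ constant over the memory
time, gives
\begin{equation}
\dot L_{\nu_\tau}=\kappa\Omega\rho A,\qquad
\dot L_{\nu_\mu}=-\kappa\Omega B,\qquad
\Omega=\frac{\pi Er^2y_0^4}{8\zeta(3)\kappa}, \label{rates}
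\end{equation}
where
\begin{align}
A&=\frac1\pi\int{\rm d}y\,f\int_0^\infty{\rm d}\xi\,e^{-dy\xi}
\big[\bar n\cos(\psi\xi-\Theta_x)-n\cos(\psi\xi+\Theta_x)\big],\label{Amem}\\
B&=\frac1\pi\int{\rm d}y\,f\int_0^\infty{\rm d}\xi\,e^{-dy\xi}
\big[n\cos(y\xi-\Theta_u)-\bar n\cos(y\xi+\Theta_u)\big].\label{Bmem}
\end{align}
Here $\Theta_x=\int_0^\xi x(t-\xi'/E)\,{\rm d}\xi'$, and similarly for $u$.
The asymmetries change on the time scale $1/\Omega$. We work in the regime
$H\ll\Omega\ll E$.

\subsection{Empty sterile states}

Set $n=\bar n=1$. In (\ref{Amem}) the weight $f\,|{\rm d}y/{\rm d}\psi|$ is
smooth on the whole real $\psi$ axis, so its Fourier transform restricts $\xi$
to values of order one. Hence $\Theta_x=x\xi+{\cal O}(\Omega/E)$. The $\xi$
integrals give Lorentzians, which become $\pi\delta(\psi\mp x)$ up to terms of
order $d$. Since $|{\rm d}y/{\rm d}\psi|=y_\pm/(y_++y_-)$ at the resonances,
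\begin{equation}
A(x)=\frac{h(y_-)-h(y_+)}{y_++y_-}
=\frac{f(y_0)q(y_0)}{2y_0}\,x+{\cal O}(x^3). \label{A}
\end{equation}
This function, the method used for it and the instability point $y_0=y_*$ are
in \cite{Dolgov}.

In (\ref{Bmem}) the weight has a step at $y=0$. Its transform falls only as
$1/\xi$, and the integral is cut off at $\xi\sim1/|u|$. For $u^2\gg\Omega/E$
the same steps give
\begin{equation}
B(u)=f(|u|)\,{\rm sign}\,u. \label{B}
\end{equation}
The phase space factor $y^2$ has cancelled against
$\beta_\mu^2\propto y^{-2}$. The muon channel is therefore strongest for
$u\to0$, where it is five times stronger than at $u=2.2$.

\subsection{Very small values of $L^{(\mu)}$}

Besides the memory, two effects smooth the jump of (\ref{B}). Non-resonant
production at the rate $\beta_\mu^2D/2\Delta_\mu^2$ gives
$n=\exp[-(y_f/y)^3]$, with $y_f^3=d\,r^2y_0^4E/18H$. Moreover, a resonance of
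width $\pi d\,u$ that absorbs a lepton number of order $\kappa$ fills a
fraction $\sim3\kappa/(d\,u^3)$ of its states. Thus (\ref{B}) holds outside a
layer of width
\begin{equation}
u_0\sim\max\big\{y_f,\;(3\kappa/d)^{1/3},\;(\Omega/E)^{1/2}\big\}\ll1 .
\end{equation}

Inside the layer we only need an upper limit on $B$. Take an interval
$\Delta t$ that is short compared with $1/\Omega$ and long compared with the
longest memory time, $1/(Ey_f)$. This requires $\Omega/E\ll y_f$. Antineutrino
conversions reduce $B$, and $fn\le1/2$. At leading order in $d$, Parseval's
identity then gives, for any function $u(t)$,
\begin{equation}
\int_{\Delta t}B\,{\rm d}t\le\frac{E}{2\pi}\int{\rm d}y\,fn\,
\Big|\int_{\Delta t}{\rm d}t\,e^{iE\int^t(u-y){\rm d}t'}\Big|^2
\le\frac{\Delta t}{2}. \label{pars}
\end{equation}
So the average of $B$ cannot exceed its value $1/2$ at the edge of the layer.

\section{Onset of the lepton asymmetry}

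While $x\simeq0$ the $\tau$ resonance moves up through the spectrum. For a
given momentum, $w=\Delta_\tau/D$ increases at the rate $6H/d$. This is small
compared with $D$, the ratio being $0.16\,M^{-1/2}$, so that
$\dot z_s=\beta_\tau^2n/[2D(1+w^2)]$. To first order in $z_s$,
\begin{equation}
z_s=g\Big(\frac12+\frac1\pi\arctan w\Big),\qquad
g=\frac{\pi s^2y_0E}{12H}=2.3\times10^4s^2M^{1/2}. \label{step}
\end{equation}
The height $g$ of this step is the known resonant yield \cite{DLL}. The step
changes $A$ only by ${\cal O}(g)$. Because it is narrow, however, it changes
the slope of $A$ at $x=0$ by an amount of order
\begin{equation}
\gamma=g/(\pi d)=3.6\times10^5s^2M^{1/2}.
\end{equation}
That sterile neutrinos delay the instability was noticed in \cite{FV,DLL}. We
now calculate the effect. In this section $f$, $q$ and $D$ are evaluated at
$y_0$.

\subsection{The dispersion relation}

Let $x\propto e^{\omega t}$. If $|\omega|\gg6H/d$ the step is frozen. We
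insert (\ref{step}) in (\ref{Amem}), with $w=\psi/(d\,y_0)$, and use
$\int{\rm d}\psi\,\arctan(\psi/c)\sin\psi\xi=\pi e^{-c\xi}/\xi$. The step
contributes
\begin{equation}
A_{\rm st}=-\frac{fg}{\pi}\int_0^\infty\frac{{\rm d}\xi}{\xi}\,
e^{-2dy_0\xi}\sin\Theta_x
\simeq-\frac{f\gamma x}{2y_0}\,F_1\Big(\frac{\omega}{2D}\Big),\qquad
F_1(\eta)=\frac{\ln(1+\eta)}{\eta}.
\end{equation}
In the last step we linearized in
$\Theta_x=(Ex/\omega)(1-e^{-\omega\xi/E})$.

If $|\omega|\ll D$ the rate is Lorentzian, but the step has time to move. Let
$\delta=x/(d\,y_0)$, $\sigma=6H(t-t')/d$ and
$a(\sigma)=\delta(t)-\delta(t')$. A mode that has detuning $w$ at time $t$ had
detuning $w-\sigma\mp a$ at time $t'$. Therefore
$z_s=(g/\pi)\int_0^\infty{\rm d}\sigma/[1+(w-\sigma\mp a)^2]$. Averaging over
the present resonance, with weight $1/[\pi(1+w^2)]$, we find
\begin{equation}
A_{\rm st}=-\frac{fg}{2\pi}\int_0^\infty{\rm d}\sigma\,
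[\ell(\sigma-a)-\ell(\sigma+a)],\qquad \ell(\sigma)=\frac2{4+\sigma^2}.
\label{slow}
\end{equation}
In the linear regime this is $-(f\gamma x/2y_0)F_2(\omega d/6H)$, where
\begin{equation}
F_2(\epsilon)=\int_0^\infty{\rm d}\sigma\,
\frac{8\sigma\,(1-e^{-\epsilon\sigma})}{(4+\sigma^2)^2}.
\end{equation}
The two ranges of $\omega$ overlap, and $F_1(0)=F_2(\infty)=1$. The product
$F_1F_2$ thus covers both.

For two flavors $\dot x=2\Omega\rho A$. If the muon channel is present, with a
linear response $B=b_1u$ and $b_1\ge0$, eliminating $u$ multiplies the right
hand side by $\chi=1-\Omega b_1/(2\omega+4\Omega b_1)$. For $\omega>0$ this
lies between $3/4$ and 1. The result is
\begin{equation}
\omega=\chi\,\omega_1\Big[q-\gamma\,F_1\Big(\frac{\omega}{2D}\Big)
F_2\Big(\frac{\omega d}{6H}\Big)\Big], \label{disp}
\end{equation}
with
$\omega_1=\Omega\rho f/y_0=6.9\times10^{10}s^2M^{1/6}y_0^{8/3}f\,H$.
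We denote by $y_c$ the solution of $q(y_c)=\gamma$.

\subsection{Rapid oscillations}

Consider two flavors and the fast modes, so that $\chi=F_2=1$. Then
(\ref{disp}) becomes
\begin{equation}
G(\eta)\equiv\eta+2X\int_0^1\frac{{\rm d}\xi}{1+\xi\eta}=\frac{2Xq}{\gamma},
\qquad X=\frac{\omega_1\gamma}{4D}=3.4\times10^{12}s^4M^{1/6}y_0^{8/3}f .
\label{X}
\end{equation}
We have
${\rm Im}\,G={\rm Im}\,\eta\,[1-2X\int_0^1\xi\,{\rm d}\xi/|1+\xi\eta|^2]$.
If $X\le1$, the bracket is positive for ${\rm Re}\,\eta\ge0$, $\eta\ne0$, and
$G$ increases along the positive axis. There is then a fast unstable mode only
for $y_0>y_c$, and it does not oscillate.

Suppose instead that $X>1$ at $y_c$. Then $G'(0)=1-X<0$, so a positive root
already exists at $y_c$. For $q\le0$ there is no root with
${\rm Re}\,\eta\ge0$, because ${\rm Re}\,G>0$. The roots in this half plane
are bounded, so one of them has crossed the imaginary axis between $y_*$ and
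$y_c$. It cannot have crossed at $\eta=0$, which requires $q=\gamma$. The fast
instability therefore starts as a growing oscillation.

For $M=10$~eV$^2$ the condition $X(y_c)=1$ gives $s^2=10^{-6.3}$, with
$y_c=1.85$. Solving the QKE numerically at this mass, Di Bari and Foot
\cite{DF} found a sharp transition to rapid oscillations near $10^{-6.2}$, and
remarked that an analytic description was lacking.

\subsection{The momentum at the onset}

Now let $X\le1$. Before the instability $L^{(\tau)}$ is typically
$10^{-16}$--$10^{-15}$ \cite{DF}, so about $N\simeq20$ e-folds are needed to
leave the linear regime. This happens at $y_0=y_b$, where
\begin{equation}
\int_{y_*}^{y_b}\frac{\omega}{3H}\,\frac{{\rm d}y_0}{y_0}=N \label{yb}
\end{equation}
and $\omega$ is the positive root of (\ref{disp}). Two examples are given in
\cite{DLL}, with $M=10^3$~eV$^2$ and $s^2=10^{-9}$, $10^{-6}$. For these
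(\ref{yb}) gives $y_b\simeq2.5$ and $7.6$, to be compared with the numerical
values $2.2$ and $7.1$. The second comparison is only indicative, since
$g=0.7$.

We also need to know when the growth is rapid. Between $y_*$ and $y_c$ only
the slow mode grows. Since $F_1\ge1-\eta/2$, equation (\ref{disp}) implies
$F_2\le q/\gamma$. Using $\int_0^\infty(1-F_2)\,{\rm d}\epsilon=\pi/4$ and
$y_0q'\ge y_*$, the number of e-folds accumulated before $y_c$ is at most
\begin{equation}
\frac2d\,\frac{\gamma}{y_*}\,\frac\pi4\simeq60\,\gamma .
\end{equation}
For $\gamma\lesssim0.3$ the perturbation is thus still linear at $y_c$.

After $y_c$ the step cannot stop the growth. For increasing $x$ one has
$0\le a\le\delta$ in (\ref{slow}). The integrand is at most
$\frac12-\ell(\sigma+\delta)$ for $\sigma<\delta$, and at most
$\ell(\sigma-\delta)-\ell(\sigma+\delta)$ for $\sigma>\delta$. The integral is
then at most $\delta/2+\arctan(\delta/2)\le\delta$. Hence
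$A\ge f(q-\gamma)x/2y_0$ for all $x\ll1$. The growth stays exponential until
the resonances have left the step, and from then on (\ref{A}) applies.

\section{The three neutrino problem}

Since $\Omega\gg H$, the rapid growth takes place at fixed temperature, with
$y_0=y_b\ge y_*$. By symmetry we take $x>0$. Equation (\ref{rates}) gives
\begin{equation}
\dot v=\Omega\rho A,\qquad \dot u=\Omega(\rho A-2B). \label{sys}
\end{equation}
By (\ref{B}), $u$ is pushed back into the layer from both sides as long as
$\rho A<1$. By (\ref{pars}), it leaves the layer when $\rho A>1$. We show below
that $A>0$, so $v$ can serve as the time. With $Q=1/A$ and $u_0\to0$,
\begin{equation}
\frac{{\rm d}u}{{\rm d}v}=1-\lambda,\qquad
\lambda=\frac{2f(u)\,Q(x)}{\rho},\qquad x=\frac{3v+u}{2},\qquad u(0)=0,
\label{ode}
\end{equation}
where at $u=0$ the right hand side is replaced by $\max(0,1-\lambda)$.

Define the averages
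\begin{equation}
Q_k(x)=k\int_0^\infty{\rm d}\xi\,e^{-k\xi}\,Q(x+\xi),\qquad Q_k'=k(Q_k-Q),
\label{Qk}
\end{equation}
and let $x_k$ be the largest stationary point of $Q_k$. Our main result
consists of three statements, valid for every $y_0\ge y_*$.

\begin{itemize}
\item[(i)] $0<A<1/24.8$ for all $x>0$. If $\rho\le24.8$, $L^{(\mu)}$ never
leaves the layer, whenever the asymmetry is generated.

\item[(ii)] There is a sharp threshold $\rho_c(y_0)$. For $\rho<\rho_c$, $u=0$
at all large $v$, so that $L_{\nu_\mu}=-L_{\nu_\tau}/2$. For $\rho>\rho_c$,
$L_{\nu_\mu}$ tends to a constant and $L^{(\mu)}/L_{\nu_\tau}\to1$.

\item[(iii)] The threshold satisfies
\begin{equation}
\min_xQ_{1/2}(x)\;\le\;\rho_c(y_0)\;\le\;Q_k(x_k). \label{bracket}
\end{equation}
One can always take $k=1/4$. One can take $k=2/7$ if the resulting bound does
not exceed $2\min Q$.
\end{itemize}

The allowed region is therefore
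\begin{equation}
s^2\,(\delta m^2_\tau)^2>\rho_c(y_b)\,(\delta m^2_\mu)^2, \label{main}
\end{equation}
with $y_b$ given by (\ref{yb}). The table shows the bounds (\ref{bracket})
with $k=2/7$. The integrals were estimated with Simpson's rule and a
three-point Gauss--Laguerre rule for the tail, and rounded outwards. They are
not used in the proofs.
\begin{center}
\begin{tabular}{l|ccccccc}
$y_0$ & 1.28 & 1.5 & 1.7 & 2 & 2.5 & 3 & 4\\ \hline
$\min Q$ & 48 & 34 & 29 & 25 & 26 & 29 & 42\\
lower bound on $\rho_c$ & 60 & 42 & 35 & 30 & 29 & 31 & 43\\
upper bound on $\rho_c$ & 85 & 59 & 48 & 40 & 36 & 37 & 47
\end{tabular}
\end{center}
At fixed $s^2$ the required mass $m_{\nu_\tau}\simeq M^{1/2}$ scales as
$\rho_c^{1/4}$, so each column determines it within $\pm5\%$.

\subsection{Qualitative discussion}

The muon channel acts like dry friction. It cancels any driving rate up to a
fixed maximum, while $L^{(\mu)}$ stays near zero. The driving rate $\rho A$
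first rises with $x$, because the $\nu_\tau$ resonance leaves the populated
momenta. It then falls as $x^{-2}$.

To win, the $\tau$ channel must first exceed the static friction, which
requires $\rho>\min Q$. It must then carry $u$ far enough for $f(u)$ to fall
faster than the drive does. This second requirement is the reason for the
forward averages in (\ref{bracket}).

\subsection{Derivation of the boundary}

{\em Proof of (i).} Write $y_\pm=y_0e^{\pm\xi}$ with $\xi>0$, and expand
$1/h=2/y+\sum_{j\ge0}y^j/(j+1)!$. Since $\sinh j\xi>j\sinh\xi$ for $j\ge2$,
\begin{equation}
\frac1{h(y_+)}-\frac1{h(y_-)}
=-\frac4{y_0}\sinh\xi+2\sum_{j\ge1}\frac{y_0^j\sinh j\xi}{(j+1)!}
>2y_0\sinh\xi\;\Big(\frac1h\Big)'(y_0).
\end{equation}
The last expression is non-negative for $y_0\ge y_*$. Hence $A>0$.

For the upper limit, note that $h''=f(1-f)[y\tanh(y/2)-2]$ changes sign once.
Take $\alpha=0.0403$. The function $h-\alpha y$ has a single maximum, equal to
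$0.23040$, at $y=1.11$. On $y\ge y_*$ the function $h+\alpha y$ starts from
$0.330$ and has a single interior minimum, equal to $0.23068$, at $y=4.41$.
Thus $h(y_-)-\alpha y_-<h(y_+)+\alpha y_+$, which is $A<\alpha<1/24.8$.

\medskip
{\em Proof of (ii).} The right hand side of (\ref{ode}) increases with $\rho$.
By the comparison principle for a scalar equation, $u(v)$ is non-decreasing in
$\rho$. For large $x$ one has $Q\simeq2x^2/y_0^2$ and $Q'/Q\to0$. For large
$v$, therefore, $\lambda>1$ at $u=0$, and
\begin{equation}
\frac{\partial\ln\lambda}{\partial u}=-[1-f(u)]+\frac{Q'}{2Q}<0 .
\label{mono}
\end{equation}
It follows that a solution either vanishes for all large $v$ or is positive
for all large $v$. We call it free in the second case, and define $\rho_c$ as
the infimum of the values of $\rho$ with a free solution. It is finite by the
upper bound proved below. The claim for $\rho<\rho_c$ is now immediate.

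Let $\rho_2>\rho_c$, and choose $\rho_1<\rho_2$ with a free solution $u_1$.
Since $u_2\ge u_1$, equation (\ref{mono}) gives
$\lambda_2\le(\rho_1/\rho_2)\lambda_1$ at large $v$. In other words,
\begin{equation}
\frac{{\rm d}u_2}{{\rm d}v}\ge1-\frac{\rho_1}{\rho_2}
+\frac{\rho_1}{\rho_2}\,\frac{{\rm d}u_1}{{\rm d}v}.
\end{equation}
Hence $u_2\ge(1-\rho_1/\rho_2)v-{\rm const}$. As $x\le2v$, $\lambda_2$
decreases exponentially. Then $v-u_2=-2L_{\nu_\mu}/\kappa$ has a finite limit.

\medskip
{\em Proof of (iii), lower bound.} Consider
\begin{equation}
J=e^{-x/2}\Big[\frac\rho4\,(1+3e^u)-Q_{1/2}(x)\Big].
\end{equation}
Where $u>0$ we have ${\rm d}x/{\rm d}v=(4-\lambda)/2$ and
$Q=\rho\lambda(1+e^u)/2$. With (\ref{Qk}) this gives
\begin{align}
\frac{{\rm d}J}{{\rm d}v}
&=\frac\rho4\,e^{-x/2}\Big\{3e^u(1-\lambda)
-(4-\lambda)\Big[\frac{1+3e^u}{4}-\lambda\,\frac{1+e^u}{2}\Big]\Big\}
\nonumber\\
&=-\frac\rho4\,e^{-x/2}\Big[(1-\lambda)^2
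+\frac14\lambda(1+2\lambda)(e^u-1)\Big]\le0 .
\end{align}
Since $e^{-x/2}Q_{1/2}\to0$, a free solution has $\liminf J\ge0$ for
$v\to\infty$. So $J\ge0$ at the last point where $u=0$. At that point the
inequality reads $\rho\ge Q_{1/2}(x)$, which proves the bound.

\medskip
{\em Proof of (iii), upper bound.} The function $Q_k$ diverges for $x\to0$ and
increases without limit at large $x$. Thus $x_k$ exists, and $Q<Q_k$ for
$x>x_k$. Set $\rho=Q_k(x_k)$ and consider the curve
\begin{equation}
\frac\rho2\,(1+e^u)=Q_k(x),\qquad x\ge x_k .
\end{equation}
It starts at $u=0$ and rises to infinity. On it $\lambda=Q/Q_k\le1$, and its
slope is ${\rm d}u/{\rm d}x=k(1-\lambda)/(1-f)$, with $f=f(u)$. A solution of
(\ref{ode}) has slope $2(1-\lambda)/(4-\lambda)$. Solutions therefore cannot
cross the curve downwards if $k(4-\lambda)\le2(1-f)$. Since
$\lambda\ge2f\min Q/\rho$, it is enough that
\begin{equation}
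k\,(4-2f\min Q/\rho)\le2(1-f)\qquad\mbox{for }0\le f\le\tfrac12 .
\end{equation}
This condition is linear in $f$. At the two endpoints it requires $k\le1/2$
and $k(4-\min Q/\rho)\le1$, which hold for both choices of $k$ in (iii). The
solution reaches $x=x_k$ with $u\ge0$, and afterwards stays on or above the
curve. It is therefore free, and $\rho_c\le\rho$.

\subsection{Validity of the approximations}

Equation (\ref{main}) requires $\gamma\lesssim0.3$, $X\le1$, $u_0\ll1$ and
$H\ll\Omega\ll Ey_f$. As an example take $s^2=4\times10^{-8}$,
$M=100$~eV$^2$ and $\delta m^2_\mu=10^{-2.5}$~eV$^2$, so that $\rho=40$ and
$\gamma=0.14$. Inserting $\frac34\omega_1(q-\gamma)\le\omega\le\omega_1q$ in
(\ref{yb}) gives $1.5\lesssim y_b\lesssim1.7$. The small parameters are
\begin{equation}
g\simeq0.009,\quad X\simeq0.007,\quad \frac H\Omega\simeq0.001,\quad
\frac\Omega E\simeq0.002,\quad y_f\simeq0.016,\quad u_0\simeq0.06 .
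\end{equation}
The largest errors come from two sources. The layer lowers the static friction
by a fraction of order $u_0/2$, and $y_0$ drifts by a few per cent during the
growth. We estimate their effect at about $10\%$ in $\rho_c$, or $3\%$ in the
mass. This is in addition to the uncertainties of the model of section 2. For
this value of $\delta m^2_\mu$ the conditions hold along the boundary for
roughly $10^{-9}\lesssim s^2\lesssim10^{-7}$.

For the evolution after the rapid growth we rely on published results. Above
the threshold the muon resonance has left the spectrum, and one is back to two
flavors. The further growth of $L_{\nu_\tau}$ then keeps $y_-<1$ in the
collision dominated epoch \cite{Foot}. With $u\simeq x/2\simeq y_0^2/2y_-$,
the effective $\nu_\mu$--$\nu_s$ mixing is
$\beta_\mu^2/\Delta_\mu^2\lesssim4r^2/y^2$. Integrating the rate gives
$z_s\lesssim r^2d\,E/(Hy)$, with $E/H$ evaluated at the onset. In the example
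this is $10^{-5}/y$.

Below the threshold $L^{(\mu)}$ is cancelled, and in this case the sterile
neutrino thermalizes \cite{DLL}. The slow growth $L_{\nu_\tau}\propto T^{-4}$
is estimated to overcome the muon channel by itself only for
$M\gtrsim6\times10^5(\delta m^2_\mu/{\rm eV}^2)^{12/11}$~eV$^2$
\cite{FV,FVc}, which is above the range considered here.

Our analysis does not cover the corner $s^2\gtrsim10^{-6}$, where the smallest
allowed masses of \cite{DLL,Foot} lie. There the slow mode becomes non-linear
before $y_c$, the fast modes oscillate, and $\Omega$ approaches $E$. We make
no claim about the absolute minimum of $m_{\nu_\tau}$.

\section{Discussion and conclusions}

We have replaced the fit (\ref{fit}) by the condition (\ref{main}), derived
from the QKE with no parameter fitted to the boundary. The derivation explains
why a single coefficient works roughly: $\rho_c$ has a broad minimum, between
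29 and 36, near $y_0=2.5$. It also shows where the fit fails. In the example of
section 5.3 the table requires $\rho\gtrsim35$, so part of the region allowed
by (\ref{fit}) is excluded.

One boundary point is given precisely in \cite{DLL}: $s^2=10^{-6}$,
$\delta m^2_\mu=10^{-2.5}$~eV$^2$ and $M$ between $17.4$ and $17.8$~eV$^2$. It
corresponds to $30.3<\rho_c<31.7$. Equation (\ref{yb}) gives $y_b\simeq2.5$,
and hence $29\le\rho_c\le36$. The point is outside our controlled range, so
this is only a consistency check.

The result also bears on the disagreement between \cite{SF} and
\cite{FVc,DLL}. Shi and Fuller were right that the muon resonance is most
effective at small momenta, as (\ref{B}) shows. Its rate remains finite there,
however. It must be compared with the rate of the $\tau$ channel during the
rapid growth, as argued in \cite{FVc,DLL}. The peak of the spectrum plays no
special role for the muon channel.

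Finally, (\ref{X}) shows that for $X>1$ growing oscillations about the
symmetric state are a property of the QKE with continuous momenta. Such
oscillations were reported in \cite{DF,KS}, whereas in the cases examined in
\cite{HHT} the sign changes disappeared as the resolution was increased. The
criterion indicates where converged calculations should find them. Being
linear, it does not decide whether the final sign of the asymmetry is chaotic.

\end{document}
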